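# Super-exponential lifetime of quantum many-body Kapitza phases in strongly driven spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillating transverse field can hold a ferromagnetic spin system near a paramagnetic configuration that is unstable without the drive. This many-body Kapitza phase was predicted from spin wave theory, and the general theorems on Floquet heating suggest a lifetime exponential in the driving frequency $\Omega$. We prove that at large amplitude $\delta B$ the phase lives much longer. If the interactions are switched on smoothly, the polarization survives for a time at least $\exp[c\,(\Omega/\tilde J_0)\ln(\delta B/\Omega)]$, where $\tilde J_0$ is the interaction energy scale. The bound is uniform in the system size and holds in any dimension $d$ for all power-law exponents $\alpha>d$. This includes $d<\alpha\le 2d$, where no polynomial light cone is available to confine rare hot regions. We confine them by using the fact that only a dense cluster of excitations can absorb energy from the drive.

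## I. Introduction

Periodic driving can create states of matter that a static system does not support [1]. The classic example is Kapitza's pendulum, whose upright position becomes stable when the pivot vibrates rapidly [2]. An extended system must in addition be protected against fluctuations at every wavelength and against heating [3]. The quality of a many-body Kapitza phase is therefore measured by its lifetime in the thermodynamic limit.

Lerose, Marino, Gambassi and Silva [4] found such a phase in the long-range Ising model

$$
H(t)=-s(t)\sum_{i\neq j}J_{ij}\,\sigma^x_i\sigma^x_j-B(t)\sum_i\sigma^z_i,\qquad B(t)=B_0+\delta B\cos\Omega t, \tag{1}
$$

with $s=1$ and $J_{ij}=J/|i-j|^\alpha$ on a chain, for $0<\alpha\le2$. Let $\tilde J_0$ be the total coupling of one spin and let $\zeta=\delta B/\Omega$. In spin wave theory the undriven state polarized along $z$ is unstable for $0<B_0<2\tilde J_0$. A fast drive moves this threshold to $\tilde J_0(1+|\mathcal J_0(4\zeta)|)$, up to fluctuation corrections, where $\mathcal J_0$ is the Bessel function. For strong driving the threshold tends to $\tilde J_0$.

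The lifetime assigned to this phase in Ref. [4] is $\exp(\mathrm{const}\times\Omega/\tilde J_0)$. This is also the scale reached by the rigorous theory of Floquet prethermalization [5,6] and by its extension to power-law interactions [7]. Those estimates hold for all initial states, and a weak effective drive improves only their prefactor.

Other results concern different regimes. Prethermal conservation of the magnetization is known when the static field is much larger than the couplings [6,8]. Very slow relaxation at large driving amplitude has been seen numerically [9]. Suppressed heating has been found when $\alpha$ is small enough for mean-field theory to apply [10].

Closest in spirit is the theorem of Yin and Lucas [11] on the long life of gapped states under weak static perturbations. It uses a Lieb–Robinson light cone, and it leaves power-law interactions open. For such interactions a polynomial light cone exists if $\alpha>2d$ [12] but not if $d<\alpha\le2d$ [13]. The latter is precisely the range $1<\alpha\le2$ of Ref. [4].

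Here we obtain a longer lifetime, without any spin wave approximation, for all $\alpha>d$. The spins occupy a finite subset $\Lambda$ of $\mathbb Z^d$ or a discrete torus. The couplings are real and symmetric, may have either sign, and obey

$$
\sum_j|J_{ij}|\le\tilde J_0,\qquad |J_{ij}|\le A\tilde J_0\,(1+|i-j|)^{-\alpha},\qquad J_{ii}=0. \tag{2}
$$

From now on $\tilde J_0=1$. The interactions are switched on according to

$$
s(t)=\frac1{1+e^{\nu(t_1-t)}},\qquad \nu=\zeta^{-1/4},\qquad t_1=\frac{\Omega\ln\zeta}{\nu}. \tag{3}
$$

Thus $s(0)\le\zeta^{-\Omega}$, and $1-s(t)\le\zeta^{-\Omega}$ for $t\ge t_2\equiv2t_1$.

**Theorem.** *Let $\alpha>d$ and $B_0>1$. There are constants $c>0$ and $\Omega_0$, depending only on $d,\alpha,A,B_0$, with the following property. Suppose that $\Omega\ge\Omega_0$ and $\zeta\ge\Omega^5$, and that all spins point along $+z$ at $t=0$. Then, for every $\Lambda$ and every site $i$,*

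$$
\langle\sigma^z_i(t)\rangle\ge1-\zeta^{-9/10}\qquad\text{for}\qquad 0\le t\le\zeta^{\,c\Omega}. \tag{4}
$$

The switching time is short on this scale, since $t_2\le\zeta^{1/2}$. For $\zeta=\Omega^5$ the lifetime is at least $\exp(5c\,\Omega\ln\Omega)$, which exceeds every exponential in $\Omega$. At fixed frequency it diverges as a power of the amplitude, with an exponent proportional to $\Omega$. The condition $B_0>1$ covers the whole strong-driving end of the Kapitza region of Ref. [4], and the restriction $\alpha\le2$ is removed.

Sections II and III explain the mechanism. The complete proof is in Appendices A–D.

## II. Strongly driven systems

### A. Dynamics

We describe flipped spins as hard-core magnons:

$$
\sigma^z_i=1-2n_i,\qquad \sigma^x_i=a_i+a_i^\dagger,\qquad n_i=a_i^\dagger a_i,\qquad M=\sum_in_i .
$$

The polarized state is the vacuum $|0\rangle$. As in Ref. [4], the modulation is removed by the rotation $\exp(2i\zeta\sin(\Omega t)M)$, which leaves every $n_i$ unchanged. Up to a constant, the Hamiltonian becomes $D_0+P$, where

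$$
D_0=2B_0M-2s\sum_{i\ne j}J_{ij}a_i^\dagger a_j,\qquad
P=-s\sum_{i\ne j}J_{ij}\big[\chi(t)\,a_i^\dagger a_j^\dagger+\overline{\chi(t)}\,a_ia_j\big], \tag{5}
$$

and $\chi(t)=e^{4i\zeta\sin\Omega t}$. The operator $D_0$ conserves the number of magnons and satisfies $D_0\ge2(B_0-1)M$. For $B_0>1$ the vacuum is its gapped ground state, and only $P$ can disturb it.

### B. Strong-driving limit

Although $P$ is not small, its time integral is. At every point, either the first or the second derivative of $\sin\varphi$ is bounded away from zero. Van der Corput's lemma [14] therefore gives

$$
\Big|\int_t^{t'}\chi(t'')\,dt''\Big|\le\frac{C}{\Omega\sqrt\zeta}\qquad\text{for }|t-t'|\le\frac{2\pi}\Omega . \tag{6}
$$

Each pair of magnons is thus created with an effective amplitude of order $\zeta^{-1/2}$. One magnon carries an energy of at most $2(B_0+1)$, so absorbing a quantum $\Omega$ from the vacuum takes of order $\Omega$ magnons. This suggests a rate $\zeta^{-\mathrm{const}\times\Omega}$.

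This counting is only heuristic. It also describes only the first absorption event, whereas in an infinite system such events occur somewhere immediately.

## III. Variable-range interactions

### A. Dynamically stabilized many-body phase

The first step makes the counting precise. Fix an integer $m$ equal to a small multiple of $\Omega$. In Appendix B we construct a change of frame, close to the identity on each spin, in which the Hamiltonian reads

$$
\tilde H=D+R(t)+V(t). \tag{7}
$$

The three terms have different roles.

- $D$ depends on time only through $s$, is close to $D_0$, and annihilates the vacuum term by term.
- $R$ can absorb energy, but each of its terms acts only on configurations with more than $m/4$ magnons in its support.
- $V$ has local strength $\zeta^{-\mathrm{const}\times m}$.

The construction combines the iteration of Ref. [6] with a removal of the terms that excite the vacuum, in the spirit of Refs. [11,15].

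### B. Prethermalization and heating

Equation (7) does not by itself imply the theorem. The term $V$ seeds rare clusters, and inside a cluster $R$ acts at a rate that is not of order $\zeta^{-\mathrm{const}\times\Omega}$. If each cluster could seed distant ones through the long-range couplings, the magnon density would grow exponentially. The smallness of $V$ would then enter the lifetime only through a logarithm. For $\alpha\le2d$, Lieb–Robinson bounds do not rule this out.

What prevents the avalanche is that a distant hot region acts only as a weak field. Such a field creates dilute magnons, and dilute magnons cannot activate $R$. To prove this we must show that they do not gather or multiply into clusters. Their number is not conserved by $D$, so we follow their energy instead.

Let $E_x$ be the energy $D$ smeared over a long distance $\lambda$ around a site $x$. We use the bounded operator

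$$
L_x=\Big(\frac{h_0+E_x}{h_1+E_x}\Big)^{2p}, \tag{8}
$$

where $h_0\ll h_1$ are both proportional to $m$, and $p\propto m\ln\zeta$. On the vacuum $L_x$ equals $(h_0/h_1)^{2p}$, and it is far larger when a cluster is present. Appendices C and D establish an inequality of the form

$$
\frac{d}{dt}\langle L_x\rangle\le\frac{\langle L_x\rangle}{w}+2w^2n_\ell\sum_{|y-x|\le\ell}\langle L_y\rangle . \tag{9}
$$

Here $w\ge\zeta^{c\Omega}$, the length $\ell$ is a fixed power of $w$, and $n_\ell$ bounds the number of sites in a ball of radius $\ell$.

The essential point is that the sum has finite range. Everything farther away is absorbed in the first term, which is harmless up to time $w$. Hot regions therefore advance at a speed polynomial in $w$. By choosing $h_1/h_0$ large, we make it unlikely that any cluster appears in the polynomially large region that matters.

Slowly varying weights and their moments are familiar from transport bounds for number-conserving bosons [16,17]. The weighted resolvent estimates follow the idea of Combes and Thomas [18]. The new element is their use with the local energy, together with the threshold in $R$, to control heating.

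## IV. Conclusions and perspectives

We have proved that the many-body Kapitza phase of the driven Ising model exists in the thermodynamic limit for every $\alpha>d$, and that at strong driving its lifetime is super-exponential in the frequency. Neither translation invariance nor ferromagnetic signs are needed. The theorem therefore applies to inhomogeneous couplings, such as those of trapped-ion chains and Rydberg arrays, whenever Eq. (2) holds with $\alpha>d$.

The result is asymptotic. We have not optimized $c$ or $\Omega_0$, and the required amplitudes are far above those simulated in Ref. [4]. The proof uses the smooth switching (3) and does not cover a sudden quench. It also does not cover $\alpha\le d$, or the orthogonal ferromagnet found in Ref. [4]. The counting in Sec. II B suggests that $\Omega\ln\zeta$ is the true order of the logarithm of the lifetime, but we have no matching upper bound.

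## Appendix A: Local norms

Below, $C$ and $c$ are positive constants that depend only on $d,\alpha,A,B_0$ and may change from line to line. We take $\Omega_0$, and hence $\zeta$, as large as needed. Set

$$
\theta=\frac{\ln\zeta}{200},\qquad \varepsilon=\zeta^{-0.46},\qquad \beta=\tfrac12\min\{1,\alpha-d\},\qquad F_{ij}=(1+|i-j|)^{-d-\beta}.
$$

A ball of radius $r$ contains at most $C(1+r)^d$ sites. It follows that

$$
\sum_{j:\,|i-j|>r}F_{ij}\le Cr^{-\beta},\qquad \sum_lF_{il}F_{lj}\le CF_{ij}. \tag{A1}
$$

By Eq. (2) we can fix $\eta\in(0,\beta]$ and $r_0\in(0,1/2]$ such that

$$
\bar J_{ij}=(1+2r_0)(1+|i-j|)^\eta|J_{ij}|
$$

has row sums at most $J_1=(1+B_0)/2<B_0$. Moreover $\bar J_{ij}\le CF_{ij}$.

Every operator has a unique expansion $O=\sum_\mu O_\mu\,\mu$ in monomials $\mu=a_I^\dagger a_{I'}$. Here $a_I=\prod_{i\in I}a_i$, and the sets $I,I'$ may overlap. Multiples of the identity are dropped from Hamiltonians. The monomial $\mu$ has support $X_\mu=I\cup I'$, degree $|I|+|I'|$ and charge $q_\mu=|I|-|I'|$. For a real function $u$ on $\Lambda$, put

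$$
u_\mu=\sum_{i\in I}u_i-\sum_{i\in I'}u_i,\qquad\text{so that}\qquad \Big[\sum_iu_in_i,\mu\Big]=u_\mu\,\mu .
$$

Let $\mathcal U$ be the set of functions with $|u_i|\le\theta$ and $|u_i-u_j|\le\eta\ln(1+|i-j|)$. We consider operators $O(t,s)$ that are $2\pi/\Omega$-periodic in $t$ and analytic in $s$. For $2\le\kappa\le3$, define

$$
\|O\|_\kappa=\sup\;F_{ij}^{-1}\sum_{\mu:\ i,j\in X_\mu}|O_\mu|\,e^{\kappa|X_\mu|}\,\omega_\mu,\qquad \omega_\mu=e^{|u_\mu|+\theta|q_\mu|}. \tag{A2}
$$

The supremum is over $i,j$ (including $i=j$), over $u\in\mathcal U$, over $t$, and over complex $s$ within distance $(\kappa-1)r_0$ of $[0,1]$. This is a weighted version of the norms of Refs. [6,19]. Note that $\|D_0\|_3\le C$.

We write $|||O|||$ for the same expression with $\kappa=2$, at given $t$ and $s$, and without the factor $e^{\theta|q_\mu|}$. The plain symbol $\|O\|$ is the operator norm. Finally, $\widehat O$ denotes the operator with coefficients $|X_\mu|O_\mu$.

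**Lemma 1.** *For $0<\delta\le1$ and every $u\in\mathcal U$,*

$$
\sum_{\substack{X_\mu\cap X_{\mu'}\neq\emptyset\\ i,j\in X_\mu\cup X_{\mu'}}}|O_\mu O'_{\mu'}|\,\omega_\mu\omega_{\mu'}\,e^{(\kappa-\delta)(|X_\mu|+|X_{\mu'}|)}\le\frac C\delta F_{ij}\|O\|_\kappa\|O'\|_\kappa . \tag{A3}
$$

*The same holds for $|||\cdot|||$ if the charge factors are omitted. If $\kappa-\delta\ge2$ and $\|G\|_\kappa\le c\delta$, then*

$$
\|e^{iG}Oe^{-iG}-O\|_{\kappa-\delta}\le\frac C\delta\|G\|_\kappa\|O\|_\kappa . \tag{A4}
$$

*Moreover, $\|[D_0,O]\|_\kappa\le C\|\widehat O\|_\kappa$.*

*Proof.* Suppose $i,j\in X_\mu$. The sum over overlapping $\mu'$ is at most $|X_\mu|\,\|O'\|_\kappa$, and $|X_\mu|e^{-\delta|X_\mu|}\le1/\delta$. The case $i,j\in X_{\mu'}$ is symmetric. If $i$ and $j$ lie in different supports, sum over a common site $l$ and use Eq. (A1). This proves Eq. (A3).

On a single site, a product of two of $a,a^\dagger,n$ is either zero, one of these operators, or $1-n$. Hence $\mu\mu'$ is a signed sum of at most $2^{|X_\mu\cap X_{\mu'}|}$ monomials. They are supported in $X_\mu\cup X_{\mu'}$, and for each of them $u_\mu$ and $q_\mu$ are the sums of the values for $\mu$ and $\mu'$. Since $e^{\kappa-\delta}\ge2$, Eq. (A3) gives

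$$
\|[O,O']\|_{\kappa-\delta}\le C\delta^{-1}\|O\|_\kappa\|O'\|_\kappa .
$$

Apply this $k$ times with loss $\delta/k$. The $k$th term of the Lie series is then at most $(Ce\|G\|_\kappa/\delta)^k\|O\|_\kappa$, which proves Eq. (A4).

The supports in $D_0$ have at most two sites. The same counting without any loss in $\kappa$ gives the last claim. ∎

## Appendix B: Effective Hamiltonian

Let $m=\lfloor c_0\Omega\rfloor$, with $c_0\le1$ fixed in Lemma 2. Then $m\le\zeta^{1/5}$. Let $\mathcal P$ be the projection that keeps, among the monomials of degree at most $m$, the following two parts:

- the part with zero time average;
- the time average of those monomials for which $I$ or $I'$ is empty.

Averages and $\partial_t$ refer to the periodic variable at fixed $s$.

**Lemma 2.** *If $c_0$ is small enough, then for each $Q$ there is a unique $G=\mathcal PG$ with*

$$
\partial_tG=\mathcal P\big(Q+i[G,D_0]\big). \tag{B1}
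$$

*The norms $\|\widehat G\|_\kappa$, $\|\partial_tG\|_\kappa$ and $\|[G,D_0]\|_\kappa$ are at most $C\|Q\|_\kappa$. If $Q$ is Hermitian for real $s$, so is $G$.*

*Proof.* Since $D_0$ is static, the oscillating and static parts decouple.

On functions of zero average, $\partial_t^{-1}$ has norm at most $2\pi/\Omega$. By Lemma 1, $\|[G,D_0]\|_\kappa\le Cm\|G\|_\kappa$. For small $c_0$ the oscillating equation is therefore a contraction. Its solution has norm at most $C\|Q\|_\kappa/\Omega$, and the stated bounds follow.

For the static part, consider the pure creation terms $Q^{(k)},G^{(k)}$ of degree $k$. Pure annihilation terms are treated by transposition. Acting on the vacuum, Eq. (B1) becomes

$$
D_0G^{(k)}|0\rangle=-iQ^{(k)}|0\rangle .
$$

Expand $D_0^{-1}$ in the hopping around $2B_0k$. A hop from $i$ to $j$ changes $e^{|u_\mu|}$ by at most a factor $(1+|i-j|)^\eta$, and dropping the hard-core constraint only adds positive terms to the majorant.

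Regard the weighted absolute coefficients of $G^{(k)}$ and $Q^{(k)}$ as symmetric functions $g$ and $\mathsf q$ of $k$ sites. We obtain

$$
g\le\int_0^\infty T_\tau^{\otimes k}\,\mathsf q\;d\tau,\qquad T_\tau=e^{-2\tau(B_0-\bar J)} .
$$

The row and column sums of $T_\tau$ are at most $e^{-(B_0-1)\tau}$. In a path of $n$ steps from $i$ to $j$, some step has length at least $|i-j|/n$. Hence $(\bar J^n)_{ij}\le Cn^{d+2}J_1^nF_{ij}$, and so $(T_\tau)_{ij}\le Ce^{-c\tau}F_{ij}$.

Now sum $g$ over all but one or two of its arguments. Use the row-sum bound for the summed arguments and the pointwise bound for the others. The integral over $\tau$ gives $C/k$, and Eq. (A1) handles the convolutions with $F$. Summing over $k$ yields $\|\widehat G\|_\kappa\le C\|Q\|_\kappa$. Lemma 1 then bounds the commutator.

Hermiticity follows from uniqueness. ∎

**Proposition 1.** *There are generators $G_0,\dots,G_m$, Hermitian for real $s$ and vanishing at $s=0$, with $\sum_k\|G_k\|_2\le C\varepsilon$ and the following property. If $\psi$ evolves under $D_0+P$, then $\tilde\psi=e^{iG_m}\cdots e^{iG_0}\psi$ evolves, up to a phase, under $\tilde H=D+R+V$, where:*

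1. *$D=D_0+D_1$ depends only on $s$. Every monomial of $D_1$ has $I,I'\ne\emptyset$, and $\|D_1\|_2\le C\varepsilon$.*
2. *Every monomial of $R$ has $|I|,|I'|>m/4$, and $\|R\|_2\le C\varepsilon$.*
3. *$|||V|||\le e^{-\theta m/2}$.*

*Proof.* Equation (3) gives $\dot s=\nu s(1-s)$. Multiplying the state by $e^{iG}$ therefore replaces a Hamiltonian $H$ by

$$
H^G=e^{iG}He^{-iG}-\int_0^1e^{i\tau G}\big[\partial_tG+\nu s(1-s)\partial_sG\big]e^{-i\tau G}\,d\tau . \tag{B2}
$$

Let $\bar P$ be the time average of $P$, and let $G_0$ be a periodic primitive of $P-\bar P$ that vanishes at $t=0$. A pair monomial has $\omega_\mu\le e^{4\theta}$. Together with Eq. (6), this gives

$$
\|P\|_3\le Ce^{4\theta},\qquad \|\bar P\|_3+\|G_0\|_3\le C\zeta^{-1/2}e^{4\theta}.
$$

In Eq. (B2), $\partial_tG_0$ cancels $P-\bar P$. By Eq. (A4) and the Cauchy estimate for $\partial_s$, the new Hamiltonian is $D_0+Q_1$ with

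$$
\|Q_1\|_{5/2}\le C\zeta^{-1/2}e^{8\theta}=C\varepsilon .
$$

Put $\kappa_k=5/2-(k-1)/(2m)$ and $K_1=0$. Suppose the Hamiltonian before step $k$ is $D_0+K_k+Q_k$, with $\mathcal PK_k=0$ and both $K_k$ and $Q_k$ of $\kappa_k$-norm at most $C\varepsilon$. Let $G_k$ solve Eq. (B1) for $Q_k$, and set

$$
K_{k+1}=K_k+(1-\mathcal P)\big(Q_k+i[G_k,D_0]\big).
$$

The remainder $Q_{k+1}$ consists of the term containing $\nu\partial_sG_k$ and of Lie series with at least one commutator of $G_k$ with $K_k$, $Q_k$, $[G_k,D_0]$ or $\partial_tG_k$. Lemmas 1 and 2 and the Cauchy estimate, with $\delta=1/(2m)$, give

$$
\|Q_{k+1}\|_{\kappa_{k+1}}\le Cm(\varepsilon+\nu)\|Q_k\|_{\kappa_k}\le C\zeta^{-1/20}\|Q_k\|_{\kappa_k}\le e^{-\theta}\|Q_k\|_{\kappa_k}.
$$

The increments of $K_k$ are thus geometrically summable, which closes the induction. At $s=0$ we have $P=0$, and inductively all $Q_k$ and $G_k$ vanish there.

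After $m$ steps, $\|Q_{m+1}\|_2\le C\varepsilon e^{-\theta m}$. The terms of $K_{m+1}$ of degree at most $m$ form $D_1$. Among the other terms, those with $|I|,|I'|>m/4$ form $R$. The rest have $|q_\mu|>m/2$, so omitting the charge factor from their norm gains $e^{-\theta m/2}$. Together with $Q_{m+1}$ they form $V$. ∎

## Appendix C: Fluctuations of the local energy

In this appendix $D$ stands for $D(s=1)$. For a site $x$ and a length $\lambda$, define

$$
f_i=(1+|i-x|/\lambda)^{-d-\beta},\qquad M_x=\sum_if_in_i .
$$

Then

$$
\sum_if_i\le C\lambda^d,\qquad \sum_{|i-x|>r}f_i\le C\lambda^{d+\beta}r^{-\beta},\qquad \sum_jF_{ij}|f_i-f_j|\le C\lambda^{-\beta}f_i . \tag{C1}
$$

To check the last bound, put $b=\lambda+|i-x|$. For $|i-j|\le b/2$, use $|f_i-f_j|\le Cf_i|i-j|/b$. For $|i-j|>b/2$, use Eq. (A1) on the term $f_i$, and $F_{ij}\le Cb^{-d-\beta}$ on the term $f_j$.

We assume $\lambda\ge\zeta^{k_0}$, with a constant $k_0$ so large that $\theta\lambda^{-\beta}\le\varepsilon$ and $\theta f\in\mathcal U$. The second property follows from $|f_i-f_j|\le\min\{1,(d+1)|i-j|/\lambda\}$ by treating distances below and above $\sqrt\lambda$ separately.

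Call a positive function $\varrho$ of $M_x$ a *slow weight* if $\ln\varrho$ is $\theta$-Lipschitz. Conjugation by $\varrho$ multiplies a monomial $\mu$ by a diagonal operator with values between $e^{-\theta|f_\mu|}$ and $e^{\theta|f_\mu|}$. Here $f_\mu$ is defined like $u_\mu$. These factors are controlled by our norms.

We shall repeatedly use the following bound. Let $O$ be a sum of monomials with $I,I'\neq\emptyset$, each multiplied by a diagonal operator of norm at most $c_\mu$. Then

$$
\sum_{\mu:\ i\in X_\mu}c_\mu\le\delta f_i\ \text{ for all }i\quad\Longrightarrow\quad|\langle\phi,O\phi'\rangle|\le\delta\,\langle M_x\rangle_\phi^{1/2}\langle M_x\rangle_{\phi'}^{1/2}. \tag{C2}
$$

Indeed, each term is at most $c_\mu\|n_i\phi\|\,\|n_{i'}\phi'\|$ for any choice of $i\in I$ and $i'\in I'$. The claim follows from the Cauchy–Schwarz inequality.

With $\underline f_\mu=\min_{i\in X_\mu}f_i$, the smeared energy is

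$$
E_x=\sum_\mu\underline f_\mu D_\mu\,\mu .
$$

Its field term is $2B_0M_x$. Its hopping term is bounded by $2M_x$, because

$$
2\min(f_i,f_j)\,|\langle a_i^\dagger a_j\rangle|\le f_i\langle n_i\rangle+f_j\langle n_j\rangle .
$$

By Eq. (C2), the contribution of $D_1$ is bounded by $C\varepsilon M_x$. Hence

$$
(B_0-1)M_x\le E_x\le CM_x . \tag{C3}
$$

Let $\Gamma>1$ be a constant, to be chosen in Appendix D. Until then, $C$ does not depend on $\Gamma$. Set

$$
h_1=2^{-d-3}m,\qquad h_0=h_1/\Gamma,\qquad p=\lfloor\theta h_0/2\rfloor .
$$

We take $\Omega_0$ so large that $h_0\ge1$, $p\ge2$ and $2p\Gamma\le2^p$. Define

$$
Y_k=h_k+M_x\ \ (k=0,1),\qquad z=Y_0/Y_1,\qquad Z=\frac{h_0+E_x}{h_1+E_x},\qquad L_x=Z^{2p}.
$$

Let $\Pi_x$ be the projector onto $M_x\ge h_1$. Finally, put

$$
\Delta_x(O)=\sup_{\varrho\ \mathrm{slow}}\big\|Y_1^{-1/2}\varrho\,[O,E_x]\,\varrho^{-1}Y_1^{-1/2}\big\| .
$$

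**Lemma 3.** *There is a constant $C_*\ge2$, independent of $\Gamma$ and $\lambda$, such that $w=C_*^{\,p}$ satisfies*

$$
\Pi_x\le wL_x,\qquad L_x\le w\,\Gamma^{-2p}e^{\theta M_x},\qquad \pm i[O,L_x]\le w\,\Delta_x(O)\,L_x \tag{C4}
$$

*for every Hermitian $O$. Also $0<L_x\le1$.*

*Proof.* Put $S_k=Y_k^{-1/2}(h_k+E_x)Y_k^{-1/2}$. By Eq. (C3), $c\le S_k\le C$.

Let $\varrho$ be slow and apply Eq. (C2) to $\varrho E_x\varrho^{-1}-E_x$. The diagonal field term drops out. For the hopping, use

$$
e^{\theta|f_i-f_j|}-1\le\theta|f_i-f_j|(1+|i-j|)^\eta
$$

and Eq. (C1). For $D_1$, use $\underline f_\mu\le f_i$ for $i\in X_\mu$. The result is $\|\varrho S_k\varrho^{-1}-S_k\|\le C\varepsilon$. A Neumann series then gives

$$
\|\varrho S_k^{\pm1}\varrho^{-1}\|\le C . \tag{C5}
$$

For an integer $k$ with $|k|\le p$, we have the identity

$$
z^kZz^{-k-1}=(\varrho S_0\varrho^{-1})(\varrho'S_1^{-1}\varrho'^{-1}),\qquad \varrho=z^kY_0^{1/2},\quad\varrho'=z^kY_0Y_1^{-1/2}.
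$$

Both weights are slow, since their logarithmic derivatives are at most $(p+2)/h_0\le\theta$. Exchanging the indices $0$ and $1$ gives the analogous identity for $Z^{-1}$. Multiplying such factors, we find

$$
\|z^kZ^jz^{-k-j}\|\le C^{|j|}\qquad\text{whenever }|k|,\,|k+j|\le p . \tag{C6}
$$

The choices $(k,j)=(0,p)$ and $(p,-p)$ show that

$$
C^{-2p}z^{2p}\le L_x\le C^{2p}z^{2p}.
$$

Now $z\ge1/2$ on the range of $\Pi_x$, while $z\le\Gamma^{-1}e^{M_x/h_0}$ everywhere. This proves the first two inequalities.

For the third, start from

$$
[O,Z]=(h_1-h_0)(h_1+E_x)^{-1}[O,E_x](h_1+E_x)^{-1}.
$$

With Eq. (C5) and $Y_1\ge h_1$, it yields $\|z^k[O,Z]z^{-k}\|\le C\Delta_x(O)$ for $|k|\le p$. Next write

$$
z^{-p}[O,L_x]z^{-p}=\sum_{j=0}^{2p-1}\big(z^{-p}Z^jz^{p-j}\big)\big(z^{j-p}[O,Z]z^{p-j}\big)\,z^{-1}\,\big(z^{j+1-p}Z^{2p-1-j}z^{-p}\big).
$$

By Eq. (C6) and $\|z^{-1}\|\le\Gamma$, the norm of this sum is at most $2p\,\Gamma C^{2p}\Delta_x(O)$. Using $z^{2p}\le C^{2p}L_x$ and $2p\Gamma\le2^p$ completes the proof. ∎

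We now split $R$. Let $R^{\rm long}$ contain the monomials whose support has diameter greater than $\lambda$. Assign each remaining support to one of its sites $y$, and let $R^y$ collect the monomials assigned to $y$.

Each monomial of $R^y$ annihilates more than $m/4$ magnons and creates more than $m/4$ magnons, all within distance $\lambda$ of $y$. Each such magnon contributes at least $2^{-d-1}$ to $M_y$. Therefore

$$
R^y=(R^y)^\dagger=\Pi_yR^y\Pi_y,\qquad\|R^y\|\le1 . \tag{C7}
$$

**Lemma 4.** *Let $\ell\ge2\lambda$, and let $R^{\rm far}$ be any sum of distinct $R^y$ with $|y-x|>\ell$. Then, for any operator $O$,*

$$
\Delta_x(D)+\Delta_x(R^{\rm long})\le C\lambda^{-\beta},\qquad \Delta_x(R^{\rm far})\le C\lambda^{d+\beta}\ell^{-\beta},\qquad \Delta_x(O)\le C\lambda^d\,|||O||| .
$$

*Proof.* Antisymmetry of the commutator gives

$$
[D,E_x]=\tfrac12\sum_{\mu,\mu'}D_\mu D_{\mu'}\big(\underline f_{\mu'}-\underline f_\mu\big)[\mu,\mu'] .
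$$

Each $[\mu,\mu']$ annihilates the vacuum from both sides, so its monomials have $I,I'\neq\emptyset$. For any $i$ in $X=X_\mu\cup X_{\mu'}$,

$$
|\underline f_{\mu'}-\underline f_\mu|\le2\sum_{j\in X}|f_i-f_j| .
$$

Apply Eq. (A3) with $\kappa=2$ and $\delta=1$. After conjugation by a slow weight, the sum on the left of Eq. (C2) is at most

$$
C\sum_jF_{ij}|f_i-f_j|\le C\lambda^{-\beta}f_i .
$$

This bounds $\Delta_x(D)$.

For $R^{\rm long}$, use $\underline f_{\mu'}\le f_i+\sum_{j\in X}|f_i-f_j|$. The second term is treated as before. For the first, $X$ contains a site $j$ with $|i-j|>\lambda/2$. Equations (A3) and (A1) then give $C\lambda^{-\beta}f_i$ again.

For the last two bounds we use the operator norm. A nonzero commutator $[\mu,\mu']$ requires a common site $l$, and $\underline f_{\mu'}\le f_l$. Thus

$$
\|\varrho[O,E_x]\varrho^{-1}\|\le C\,|||O|||\sum_lf_l,
$$

where $l$ runs over the sites on which $O$ acts. For $R^{\rm far}$ these satisfy $|l-x|>\ell/2$. Equation (C1) finishes the proof. ∎

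## Appendix D: Lifetime of the Kapitza phase

### 1. Choice of scales

With $w$ from Lemma 3, set

$$
\lambda=w^{3/\beta},\qquad \ell=\lambda^{2+d/\beta},\qquad\text{so that}\qquad \lambda^{-\beta}=\lambda^{d+\beta}\ell^{-\beta}=w^{-3}.
$$

Let $n_\ell=C\ell^d$ bound the number of sites in a ball of radius $\ell$. Since $p\le\theta m/(2\Gamma)$, a sufficiently large $\Gamma$ ensures

$$
\lambda^de^{-\theta m/2}\le w^{-4}. \tag{D1}
$$

One further lower bound on $\Gamma$, depending only on $d,\beta,C_*$, will be imposed in step 3. Once $\Gamma$ is fixed, we have

$$
w\ge\zeta^{c\Omega}. \tag{D2}
$$

We then choose $\Omega_0$ so large that $w\ge\zeta$, $\lambda\ge\zeta^{k_0}$, and all earlier requirements hold.

### 2. Switching on the interactions

We claim that, in the state $\tilde\psi(t)$,

$$
\langle e^{\theta M_x}\rangle\le1+w^{-2}\qquad\text{for all }x\text{ and }0\le t\le t_2 . \tag{D3}
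$$

Let $\varrho=e^{\vartheta(t)M_x}$ with $0<\vartheta\le\theta$, and let $\phi=\varrho\tilde\psi$. Then

$$
\frac d{dt}\|\phi\|^2=\big\langle\phi,\big[2\dot\vartheta M_x+i(\varrho^{-1}\tilde H\varrho-\varrho\tilde H\varrho^{-1})\big]\phi\big\rangle .
$$

In the last term, each monomial acquires a factor of modulus

$$
2|\sinh(\vartheta f_\mu)|\le2\theta|f_\mu|e^{\theta|f_\mu|}.
$$

For the hopping in $D_0$, $|f_\mu|=|f_i-f_j|$. For $D_1$ and $R$, use $|f_\mu|\le\sum_{j\in X_\mu}f_j$. By Eqs. (C1) and (C2), these three operators together contribute at most $C\theta\varepsilon\langle M_x\rangle_\phi$. The operator $V$ contributes at most $C\theta\lambda^d\,|||V|||\,\|\phi\|^2$.

Choose $\vartheta(t)=\theta(1-C\varepsilon t)$, with $C$ large enough to cancel the first contribution. Since $\varepsilon t_2\le2\zeta^{-1/100}\ln\zeta$ is small, $\vartheta\ge\theta/2$ up to time $t_2$. By Eq. (D1), $\ln\|\phi\|^2$ increases by at most $C\theta t_2w^{-4}$.

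The initial state $\tilde\psi(0)$ is obtained from $|0\rangle$ by the unit-time flows of the $G_k$. These generators are analytic in $s$ and vanish at $s=0$. Hence

$$
\sum_k|||G_k|||\le Cs(0)\le e^{-\theta m/2}\qquad\text{at }t=0 .
$$

The estimate used for $V$ applies to these flows and gives $\ln\|\phi(0)\|^2\le C\theta w^{-4}$. Since $t_2\le\zeta^{1/2}$ and $w\ge\zeta$, Eq. (D3) follows.

Combining it with Lemma 3, we obtain

$$
\langle M_x\rangle\le w^{-2}\quad(0\le t\le t_2),\qquad\langle L_x\rangle\le2w\,\Gamma^{-2p}\quad(t=t_2). \tag{D4}
$$

### 3. Absence of clusters

For $t\ge t_2$, analyticity in $s$ gives $|||D(s)-D(1)|||\le C\zeta^{-\Omega}$. We include this difference in $V$, so that $D=D(1)$ is static and $|||V|||\le2e^{-\theta m/2}$.

For a set of sites $\mathcal A$, define

$$
H_{\mathcal A}=D+V+R^{\rm long}+\sum_{y\in\mathcal A}R^y,\qquad\text{so that}\qquad H_\Lambda=\tilde H .
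$$

Let $O$ be the part of $H_{\mathcal A}$ that remains after the $R^y$ with $|y-x|\le\ell$ are removed. Lemma 4 and Eq. (D1) give

$$
\Delta_x(O)\le Cw^{-3}. \tag{D5}
$$

By Lemma 3, $i[O,L_x]\le Cw^{-2}L_x$. For each removed term, Eq. (C7) and $L_x^2\le L_x$ imply, for every vector $\phi$,

$$
|\langle i[R^y,L_x]\rangle_\phi|\le2\|\Pi_y\phi\|\,\|L_x\phi\|\le2wn_\ell\langle\Pi_y\rangle_\phi+\frac{\langle L_x\rangle_\phi}{2wn_\ell}.
$$

Summing over $y$ and using $\Pi_y\le wL_y$ proves the precise form of Eq. (9):

$$
i[H_{\mathcal A},L_x]\le\frac{L_x}w+2w^2n_\ell\sum_{y\in\mathcal A,\ |y-x|\le\ell}L_y . \tag{D6}
$$

Fix a site $o$ and a time $t_f\in[t_2,t_2+w]$. Consider the shrinking ball around $o$ of radius

$$
r(t)=v(t_f-t),\qquad v=2e\,w^2n_\ell^2\,\ell ,
$$

and let $\mathcal A(t)=\{y:|y-o|>r(t)\}$ be its exterior. Let $\psi'$ evolve under $H_{\mathcal A(t)}$, starting from $\psi'(t_2)=\tilde\psi(t_2)$. In this auxiliary evolution the terms $R^y$ are absent inside the ball. Define

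$$
g_x(t)=\exp\!\big[-\max\{0,|x-o|-r(t)\}/\ell\big],\qquad \Phi(t)=\sum_xg_x(t)\,\langle L_x\rangle_{\psi'(t)} .
$$

For $|x-y|\le\ell$ we have $g_x\le e\,g_y$. For almost every $t$, we have $\dot g_y=-(v/\ell)g_y$ on $\mathcal A(t)$ and $\dot g_y=0$ elsewhere. Equation (D6) therefore gives

$$
\dot\Phi\le\frac\Phi w+\Big(2e\,w^2n_\ell^2-\frac v\ell\Big)\sum_{y\in\mathcal A(t)}g_y\langle L_y\rangle_{\psi'}=\frac\Phi w .
$$

Since $\sum_xg_x\le C(vw)^d$, Eq. (D4) implies

$$
\Phi(t)\le C(vw)^d\,w\,\Gamma^{-2p}\qquad\text{for }t_2\le t\le t_f .
$$

Inside the ball $g_y=1$, so $\|\Pi_y\psi'\|^2\le w\Phi$ there. Duhamel's formula and Eq. (C7) now compare the two evolutions:

$$
\|\tilde\psi(t_f)-\psi'(t_f)\|\le\int_{t_2}^{t_f}\sum_{y\notin\mathcal A(t)}\|\Pi_y\psi'(t)\|\,dt\le Cw(vw)^d\sup_t\sqrt{w\Phi(t)} .
$$

The site $o$ lies in the ball at time $t_f$. Consequently

$$
\|\Pi_o\tilde\psi(t_f)\|\le w^{k}\,\Gamma^{-p},
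$$

with an exponent $k$ that depends only on $d$ and $\beta$.

Because $\Gamma^{-p}=w^{-\ln\Gamma/\ln C_*}$, we can fix $\Gamma$ so that this is smaller than any prescribed fixed power of $1/w$. As $o$ and $t_f$ were arbitrary, we obtain

$$
\|\Pi_y\tilde\psi(t)\|\le\frac{1}{w^3\lambda^dn_\ell}\qquad\text{for all }y\text{ and }t_2\le t\le t_2+w . \tag{D7}
$$

No factor of the system size has appeared.

### 4. Persistence of the polarization

We return to the true evolution and estimate the growth of $E_x$. By Eq. (D5) with $\varrho=1$, all terms other than the nearby $R^y$ contribute at most $Cw^{-3}(h_1+\langle M_x\rangle)$ to its time derivative. Each nearby $R^y$ contributes at most $2\|E_x\|\,\|\Pi_y\tilde\psi\|$, and $\|E_x\|\le C\lambda^d$. Equations (D7) and (C3) therefore give

$$
\frac d{dt}\langle E_x\rangle\le Cw^{-3}\big(h_1+\langle E_x\rangle\big)\qquad\text{for }t_2\le t\le t_2+w .
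$$

Integrating from the initial bound (D4), we find $\langle E_x\rangle\le Ch_1w^{-2}$. Together with Eqs. (C3) and (D4), this shows that in the state $\tilde\psi(t)$

$$
\langle n_x\rangle\le\langle M_x\rangle\le1/w\qquad\text{for all }x\text{ and }0\le t\le t_2+w .
$$

It remains to undo the change of frame. Along a flow $e^{-i\tau G}$, let $\bar n=\max_j\langle n_j\rangle$. Every nonconstant monomial satisfies $|\langle\mu\rangle|\le\sqrt{\bar n}$, and $[\mu,n_i]$ equals $\pm\mu$ or zero. Hence

$$
\Big|\frac{d\langle n_i\rangle}{d\tau}\Big|\le\|G\|_2\sqrt{\bar n},
$$

so $\sqrt{\bar n}$ increases by at most $\|G\|_2/2$ in unit time. Proposition 1 then gives, in the laboratory frame,

$$
1-\langle\sigma_i^z(t)\rangle=2\langle n_i(t)\rangle\le2\big(w^{-1/2}+C\varepsilon\big)^2\le\zeta^{-9/10}
$$

for $0\le t\le t_2+w$. By Eq. (D2), this proves the theorem. ∎
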